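\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}

\title{Homogenization of steady compressible Navier--Stokes system\\ in perforated domains for adiabatic exponents $\gamma>3/2$}
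\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the steady compressible Navier--Stokes system with pressure $\vr^\gamma$ in a three dimensional domain with holes of size $\e^\alpha$ at mutual distance $\e$. Earlier results for small holes require $\gamma>2$, which excludes the physical exponents. We treat $3/2<\gamma<3$, and thus the monatomic gas, in the whole subcritical range $\alpha>3$. For small forces, all finite energy weak solutions converge to the regular solution in the domain without holes, at the sharp rate $\e^{(\alpha-3)/2}$. For forces of any size we prove uniform estimates and strong convergence of the density, and we show that the limit solves the original system whenever its velocity lies in $L^\ell$ for some $\ell>6/(\gamma-1)$. The proof enlarges the holes in a way that depends on the solution, and extends the pressure across the resulting family of balls.
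\end{abstract}

\section{Introduction}
\subsection{Background}

This paper is concerned with a viscous gas flowing past many small fixed obstacles. We ask whether obstacles of vanishing total capacity disappear from the equations when the pressure law has a physical exponent.

Let $\Omega\subset\RR^3$ be a bounded $C^2$ domain. Let $T_0\subset B(0,\frac12)$ be the closure of a $C^2$ domain containing $0$, with connected complement. With $Q_z=z+(-\frac12,\frac12)^3$, put
\begin{equation}\label{domain}
T_{\e,z}=\e z+\e^\alpha T_0,\qquad K_\e=\{z\in\mathbb Z^3:\ \e\overline{Q_z}\subset\Omega\},\qquad \Omega_\e=\Omega\setminus\bigcup_{z\in K_\e}T_{\e,z}.
\end{equation}
We write $a=\e^\alpha$ for the size of a hole and $\kappa=\e^{\alpha-3}$ for the order of the total capacity.

For incompressible fluids the limit $\e\to0$ is well understood. Tartar \cite{Ta} and Allaire \cite{Al} showed that stationary flows obey Darcy's law if $\alpha<3$, Brinkman's law if $\alpha=3$, and the unchanged equations if $\alpha>3$. For the evolutionary Navier--Stokes system, Mikeli\'c \cite{Mi} treated $\alpha=1$, Feireisl, Namlyeyeva and Ne\v casov\'a \cite{FNN} treated $\alpha=3$, and Lu and Yang \cite{LY} completed the picture with $1<\alpha<3$ and $\alpha>3$.

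For compressible fluids the known results depend on the adiabatic exponent $\gamma$, whose physical range is $1<\gamma\le5/3$. Darcy's law was derived by Masmoudi \cite{Ma} for $\alpha=1$; see \cite{Lu,large} for recent work on steady flows with large holes and $\gamma\ge2$. For small holes, Feireisl and Lu \cite{FL} proved that the steady system is unchanged if $\gamma\geq3$ and $\alpha>3$. Diening, Feireisl and Lu \cite{DFL} reached
\begin{equation}\label{DFLcond}
2<\gamma\le3,\qquad \alpha>\frac{2\gamma-3}{\gamma-2}.
\end{equation}
In the evolutionary case Lu and Schwarzacher \cite{LS} need $\gamma>6$, and Oschmann and Pokorn\'y \cite{OP} need $\gamma>3$. In two dimensions, steady flows with $\gamma>1$ were treated in \cite{NP}.

The method of \cite{DFL} breaks down at $\gamma=2$. The natural space for the pressure is $L^{3(\gamma-1)/\gamma}$. If $\gamma\le2$, the dual test functions lie in $W^{1,s}$ with $s\geq3$, and in these spaces the holes are not negligible for any $\alpha$. The weighted estimates that give existence for small $\gamma$ \cite{FSW,PW} need not be uniform in $\e$, as is pointed out in \cite{DFL}. To our knowledge, not even a uniform bound on the solutions has been obtained for $\gamma\le2$.

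We study the system
\begin{equation}\label{NS}
\begin{cases}
\dive(\vr\uu)=0, & \text{in }\Omega_\e,\\
\dive(\vr\uu\otimes\uu)+\nabla\vr^\gamma=\dive\SSS(\nabla\uu)+\vr\ff+\vg, & \text{in }\Omega_\e,\\
\uu=0, & \text{on }\partial\Omega_\e,\\
\int_{\Omega_\e}\vr=m>0.
\end{cases}
\end{equation}
Here $\SSS(\nabla\uu)=\mu(\nabla\uu+\nabla^{T}\uu-\frac23\dive\uu\,\II)+\mu'\dive\uu\,\II$ with $\mu>0$, $\mu'\ge0$, and the forces satisfy $\ff\in W^{1,\infty}(\Omega)$, $\vg\in L^\infty(\Omega)$.

Functions are always extended by zero. We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, $s'$ for the conjugate exponent, and $\pi_O$ for the mean of $\pi$ over $O$. For a ball $B$, $r_B$ is its radius and $cB$ is the concentric ball of radius $cr_B$.

\begin{defn}\label{def}
We call $(\vr,\uu)$ a finite energy weak solution of \eqref{NS} provided:
\begin{itemize}
\item $0\le\vr\in L^\gamma(\Omega_\e)$ has mass $m$, and $\uu\in W^{1,2}_0(\Omega_\e;\RR^3)$.
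\item The momentum equation holds in $\mathcal D'(\Omega_\e)$.
\item In $\mathcal D'(\RR^3)$ there holds $\dive(\vr\uu)=0$, and $\dive(h(\vr)\uu)+(\vr h'(\vr)-h(\vr))\dive\uu=0$ for every $h\in C^1([0,\infty))$ whose derivative has compact support.
\item The energy inequality holds:
\begin{equation}\label{energy}
\int_{\Omega_\e}\SSS(\nabla\uu):\nabla\uu\le\int_{\Omega_\e}(\vr\ff+\vg)\cdot\uu .
\end{equation}
\end{itemize}
\end{defn}

For existence at fixed $\e$ we refer to \cite{Li,NN,FSW,PW}.

\subsection{Main Results}

Throughout, $3/2<\gamma<3$ and $\alpha>3$. The first result allows forces of any size.

\begin{theorem}\label{thm1}
There exist $q>1$, $\e_0>0$ and $C$ such that every finite energy weak solution $(\vr_\e,\uu_\e)$ of \eqref{NS} with $\e\le\e_0$ satisfies
\begin{equation}\label{unif}
\|\vr_\e\|_{L^{\gamma q}(\Omega)}+\|\uu_\e\|_{W^{1,2}_0(\Omega)}\le C .
\end{equation}
Up to a subsequence,
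\[
\vr_\e\to\vr\ \text{ strongly in }L^\gamma(\Omega),\qquad \uu_\e\to\uu\ \text{ weakly in }W^{1,2}_0(\Omega).
\]
The limit has mass $m$ and satisfies the renormalized continuity equation and the energy inequality in $\Omega$. If
\begin{equation}\label{crit}
\uu\in L^\ell(\Omega)\quad\text{for some }\ \ell>\frac{6}{\gamma-1},
\end{equation}
then $(\vr,\uu)$ is a finite energy weak solution of \eqref{NS} in the homogeneous domain $\Omega$.
\end{theorem}

Condition \eqref{crit} concerns the limit only, and nothing is assumed on the sequence. For $\gamma=5/3$ it reads $\ell>9$. For $\gamma>2$ it holds automatically, so \eqref{DFLcond} can be replaced by $\alpha>3$. For small forces no condition of this kind is needed.

\begin{theorem}\label{thm2}
There exists $\delta>0$ with the following property. Let $(\vr_*,\UU)\in W^{1,6}(\Omega)\times W^{1,\infty}(\Omega;\RR^3)$ solve \eqref{NS} in $\Omega$, with
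\begin{equation}\label{small}
\|\ff\|_{W^{1,\infty}}+\|\vg\|_\infty+\|\nabla\vr_*\|_6+\|\nabla\UU\|_\infty\le\delta .
\end{equation}
Then, for small $\e$, every finite energy weak solution $(\vr_\e,\uu_\e)$ in $\Omega_\e$ satisfies
\begin{equation}\label{rate}
\|\uu_\e-\UU\|_{W^{1,2}_0(\Omega)}^2+\int_\Omega\Big(\vr_\e^\gamma-\vr_*^\gamma-\gamma\vr_*^{\gamma-1}(\vr_\e-\vr_*)\Big)\le C\e^{\alpha-3}.
\end{equation}
If $\UU\not\equiv0$, then $\|\uu_\e-\UU\|^2_{W^{1,2}_0(\Omega)}\ge c\,\e^{\alpha-3}$ for small $\e$, with some $c>0$.
\end{theorem}

Regular solutions for small forces in smooth domains were constructed by Valli \cite{Va} and Beir\~ao da Veiga \cite{BdV}.

\begin{remark}
The lower bound is also valid for $\alpha=3$, so the condition $\alpha>3$ in Theorem \ref{thm2} is optimal. Two questions are not settled here. For $\gamma\le2$ and large forces, we do not know whether a limit that violates \eqref{crit} can still feel the holes. The evolutionary problem is not treated either, because the balls used below would then vary irregularly in time.
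\end{remark}

The proof starts from Young's inequality
\begin{equation}\label{young}
\vr|\uu|^2\le\tau\vr^\gamma+C_\tau|\uu|^k\quad(\tau>0),\qquad k:=\frac{2\gamma}{\gamma-1}\in(3,6),
\end{equation}
by which the pressure dominates the convective term wherever the flow is slow. We therefore remove from $\Omega$ both the holes and the balls on which the dissipation exceeds a level $M$. These balls may cluster and nest at all scales. Our main tool, Proposition \ref{fill}, is a pressure estimate outside a suitable covering of them, with a constant independent of the configuration. Letting $M$ run through dyadic values recovers the pressure everywhere, and the resulting series converges because $k<6$, that is, $\gamma>3/2$.

Several ingredients have antecedents. Discarding the set where a maximal function is large is the idea of Lipschitz truncation \cite{AF}. Merging balls is familiar from \cite{Je,Sa}, and a different hierarchical covering was used for clustered holes in Stokes flow in \cite{GH}. Filling a hole with a local mean of the pressure goes back to \cite{LA,Al}. Estimates of Morrey type underlie \cite{FSW,PW}. The compactness argument is that of Lions and Feireisl \cite{Li,FN,NN}, and Section \ref{sec4} uses a steady form of the relative energy of \cite{FJN}.

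Section \ref{sec2} contains the linear estimate. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. Constants $C$ do not depend on $\e$, on $M$ or on the solution. They depend on the forces only through an upper bound for $\|\ff\|_{W^{1,\infty}}+\|\vg\|_\infty$.

\subsection{Exponents and norms}

For small $\eta>0$ we set
\[
d=1-2\eta,\quad e=1-\eta,\quad b=1+\eta,\quad q'=\frac4\eta,\quad \beta=\frac3q-b,\quad t_\ell=\frac{1-(k-1)\eta}{3/\ell-\eta},\quad t=t_6 .
\]
As $\eta\to0$ we have $q\to1$, $\beta\to2$ and $t_\ell\to\ell/3$. Since $3<k<6$ and $\alpha>3$, every sufficiently small $\eta$ satisfies
\begin{equation}\label{expo}
\alpha d>3,\quad q<\frac{3\gamma}{\gamma+3},\quad kq<6,\quad 0<t<2,\quad k-t<2\beta,\quad \beta\ge\frac32,\quad k\eta<b,\quad \frac b\gamma+2\eta\le1 .
\end{equation}
The arguments below apply to any such $\eta$. We use two Morrey norms, restricted to scales above the size of a hole:
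\[
\|H\|_X=\sup_{x\in\RR^3,\ s\ge a}s^{-\beta}\|H\|_{L^q(B(x,s))},\qquad
\|\varphi\|_Y=\sup_{x\in\RR^3,\ s\ge a}s^{-e}\|\varphi\|_{L^1(B(x,s))}.
\]
Every $L^q$ function has finite $X$ norm. For functions supported in $\overline\Omega$ only radii $s\le\operatorname{diam}\Omega$ matter, and $\|H\|_q\le C\|H\|_X\le C\|H\|_3$.

We also use the negative norm theorem of \cite{DRS}. If $O$ is a bounded John domain, $\omega$ is a Muckenhoupt $A_q$ weight and $\pi\in L^q(O,\omega)$, then
\begin{equation}\label{necas}
\|\pi-\pi_O\|_{L^q(O,\omega)}\le C\sup\Big\{\int_O\pi\dive\psi:\ \psi\in C_c^\infty(O;\RR^3),\ \|\nabla\psi\|_{L^{q'}(O,\omega^{1-q'})}\le1\Big\}.
\end{equation}
The constant depends only on $q$, the John constant of $O$ and the $A_q$ constant of $\omega$.

\section{Extension of pressure}\label{sec2}

\subsection{Minimal coverings}

Let $\calA$ be a finite family of closed balls with centers in $\Omega$ and radii at least $a$, such that
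\begin{equation}\label{content}
\sum_{B\in\calA}r_B^d\le\delta_0 .
\end{equation}
A closed ball is \emph{admissible} if its center lies in $\overline\Omega$. Its \emph{cost} is $r_B^d$ if the center is on $\partial\Omega$, and $4r_B^d$ otherwise. A \emph{covering} is a finite family of admissible balls such that each member of $\calA$ lies in one of them.

The cost is lower semicontinuous and $\calA$ has finitely many partitions. Hence there is a covering $\calB$ of minimal total cost. Its radii lie in $[a,(4\delta_0)^{1/d}]$. For a small parameter $\theta>0$ we write $B^*=(1+\theta)B$.

\begin{lemma}\label{cover}
If $\theta$ is small and $\delta_0$ is small depending on $\theta$, a minimal covering has the following properties.
\begin{itemize}
\item[(a)] If $B\in\calB$ has its center in $\Omega$, then $2B\subset\Omega$.
\item[(b)] For every ball $B(x,s)$, the sum of $r_B^d$ over all $B\in\calB$ with $r_B\le s$ that meet $B(x,s)$ is at most $Cs^d$.
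\item[(c)] Given $B\in\calB$, consider the balls $B'\in\calB\setminus\{B\}$ with $r_{B'}\le r_B$ and $B'^*\cap B^*\ne\emptyset$. Each of them satisfies $r_{B'}\le\theta r_B/12$ and $B'^*\cap B=\emptyset$, and together they satisfy $\sum r_{B'}^d\le8\theta r_B^d$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, $B$ lies in a ball of radius $3r_B$ centered on $\partial\Omega$, which is cheaper. The balls in (b) lie in one admissible ball of radius $6s$, and (b) follows.

For (c), write $r=r_B$ and $r_{B'}=\sigma r$. Since $B'\subset(1+\theta+3\sigma)B$, we may replace $B$ and $B'$ by this ball. Minimality gives
\[
\sigma^d\le4\big((1+\theta+3\sigma)^d-1\big)\le4\theta+12\sigma .
\]
Define $\sigma_0$ by $24\sigma_0=\sigma_0^d$. We claim that $\sigma<\sigma_0$. Suppose not.

Assume first that both centers are in $\Omega$, or both on $\partial\Omega$. The two balls lie in a ball of radius $(1+\sigma+\theta)r$ centered on the segment between their centers. In the first case this segment lies in $\Omega$ by (a). In the second it lies within distance $Cr^2\le\theta r$ of $\partial\Omega$. Thus both balls lie in a ball of the same type of radius $(1+\sigma+2\theta)r$. For small $\theta$ we have $(1+\sigma+2\theta)^d<1+\sigma^d$ on $[\sigma_0,1]$, a contradiction.

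Assume next that one ball, of radius $r_1$, is centered on $\partial\Omega$, and the other, of radius $r_2$, is not. Both lie in the ball concentric with the first of radius $r_1+2r_2+\theta(r_1+r_2)\le r_1+3r_2$. Its cost is less than $r_1^d+4r_2^d$, again a contradiction.

Hence $\sigma<\sigma_0$ and $\sigma^d\le8\theta$. Since $d<1$, this gives $\sigma\le\theta/12$ for small $\theta$. If $B'^*$ met $B$, then $B'\subset(1+3\sigma)B$ and $\sigma^d\le12\sigma$, which is impossible for $\sigma<\sigma_0$. Finally, all the balls $B'$ lie in $(1+2\theta)B$. Replacing them and $B$ by this ball gives the bound on the sum.
\end{proof}

\subsection{Estimates in shells}

The \emph{shell} of $B\in\calB$ is $S=\Omega\cap\operatorname{int}B^*\setminus B$. We use Lemma \ref{cover}(a), the regularity of $\partial\Omega$ and the smallness of $r_B$. After scaling by $r_B^{-1}$, the shell is bi-Lipschitz equivalent to $\Sigma\times(0,\theta)$, where $\Sigma$ is a sphere or a hemisphere, with constants independent of $B$ and $\theta$.

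\begin{lemma}\label{shell}
Let $O$ be $\Omega$ or a shell. Suppose that $\pi,H\in L^q(O)$, $\varphi\in L^1(O)$ and $\nabla\pi=\dive H+\varphi$ in $O$. Then
\begin{equation}\label{sh1}
\|(\pi-\pi_O)1_O\|_X\le C_\theta\big(\|H1_O\|_X+\|\varphi1_O\|_Y\big).
\end{equation}
If $O=S$ is the shell of a ball of radius $r$, then, with $C$ independent of $\theta$,
\begin{equation}\label{sh2}
\|\pi-\pi_S\|_{L^q(S)}\le C\theta^{-1}\big(\|H\|_{L^q(S)}+(\theta r)^{3/q-2}\|\varphi\|_{L^1(S)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=\nabla\Delta^{-1}(\varphi1_O)$, so that $\dive\Phi=\varphi$ in $O$ and $|\Phi|\le C|x|^{-2}*|\varphi1_O|$. Fix a ball $B(x,s)$ with $s\ge a$. Since $q<3/2$, the part of $\varphi$ in $B(x,2s)$ contributes at most $Cs^{3/q-2+e}\|\varphi1_O\|_Y$ to $\|\Phi\|_{L^q(B(x,s))}$. The rest contributes at most $Cs^{3/q}\sum_{i\geq0}(2^is)^{e-2}\|\varphi1_O\|_Y$. As $e-2=-b$, we get $\|\Phi\|_X\le C\|\varphi1_O\|_Y$.

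Now apply \eqref{necas} with $\omega=(s+|\cdot-x|)^{-\varsigma}$, where $\beta q<\varsigma<3$. The $A_1$ constant of $\omega$ is independent of $x$ and $s$. Summing over dyadic annuli gives
\[
s^{-\varsigma}\int_{O\cap B(x,s)}|\pi-\pi_O|^q\le C_\theta\int_O|H+\Phi|^q\omega\le C_\theta s^{\beta q-\varsigma}\|(H+\Phi)1_O\|_X^q ,
\]
which proves \eqref{sh1}.

For \eqref{sh2}, cover $S$ with bounded overlap by open sets $E_l\subset S$ that are uniformly bi-Lipschitz equivalent to cubes of side $\theta r$. Choose them together with a partition of unity $\zeta_l$ such that $|\nabla\zeta_l|\le C/(\theta r)$, and $|E_l\cap E_{l'}|\ge c(\theta r)^3$ whenever the supports of $\zeta_l$ and $\zeta_{l'}$ meet. By \eqref{necas} with $\omega=1$ and the embedding $W^{1,q'}_0\subset L^\infty$,
\[
\|\pi-\pi_{E_l}\|_{L^q(E_l)}\le C\big(\|H\|_{L^q(E_l)}+(\theta r)^{3/q-2}\|\varphi\|_{L^1(E_l)}\big).
\]
Put $\pi^\sharp=\sum\pi_{E_l}\zeta_l$. Summing over $l$, we see that $\|\pi-\pi^\sharp\|_{L^q(S)}+\theta r\|\nabla\pi^\sharp\|_{L^q(S)}$ is bounded by $C$ times the bracket in \eqref{sh2}. The Poincar\'e inequality holds in $S$ with constant $Cr$, uniformly in $\theta$. Applying it to $\pi^\sharp$ gives \eqref{sh2}.
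\end{proof}

\subsection{Filling the balls}

\begin{proposition}\label{fill}
There exist $\theta,\delta_0$ and $C$, depending only on $\Omega$ and $\eta$, with the following property. Let $\calB$ be a minimal covering of a family satisfying \eqref{content}, and let $D=\Omega\setminus\bigcup_{B\in\calB}B$. Suppose that $\pi,H\in L^q(D)$ and $\nabla\pi=\dive H$ in $D$.

Then there exist $P\in L^q(\Omega)$, $\varphi\in L^1(\Omega)$, a constant $c$, and a function $0\le\chi\le1$ vanishing on the balls, such that
\begin{gather}
\nabla P=\dive(\chi H)+\varphi\ \text{ in }\Omega,\qquad \chi=1\ \text{ and }\ P=\pi\ \text{ in }\Omega\setminus\textstyle\bigcup B^*,\label{f1}\\
\|(P-c)1_\Omega\|_X+\|(\pi-c)1_D\|_X\le C\|H1_D\|_X .\label{f2}
\end{gather}
Moreover $\|\varphi\|_1\le\sum_{B\in\calB}n_B$, where
\begin{equation}\label{f3}
n_B\le C\|H1_D\|_X\,r_B^e,\qquad\text{and}\qquad n_B\le Ca^{2-3/q}\|H\|_{L^q(B^*\cap D)}\ \text{ if }r_B=a .
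\end{equation}
\end{proposition}

\begin{proof}
Put $A=\|H1_D\|_X$. Number the balls $B_1,\dots,B_n$ so that their radii $r_j$ are nondecreasing. Let $S_j$ be their shells, and let $D_j=\Omega\setminus\bigcup_{i>j}B_i$. By Lemma \ref{cover}(c), $S_j\subset D_{j-1}$.

\emph{Step 1: Construction.} Take smooth cut-off functions $0\le\chi_j\le1$ with $\chi_j=0$ on $(1+\frac\theta3)B_j$, $\chi_j=1$ outside $(1+\frac{2\theta}3)B_j$, and $|\nabla\chi_j|\le C/(\theta r_j)$. Starting from $(\pi_0,H_0,\varphi_0)=(\pi,H,0)$, define
\begin{gather*}
c_j=(\pi_{j-1})_{S_j},\qquad \psi_j=\big((\pi_{j-1}-c_j)\II-H_{j-1}\big)\nabla\chi_j,\\
\pi_j=\chi_j\pi_{j-1}+(1-\chi_j)c_j,\qquad H_j=\chi_jH_{j-1},\qquad \varphi_j=\chi_j\varphi_{j-1}+\psi_j .
\end{gather*}
By induction, $\nabla\pi_j=\dive H_j+\varphi_j$ in $D_j$. Also $|H_j|\le|H|1_D$ and $|\varphi_j|\le\sum_{i\le j}|\psi_i|$. Thus \eqref{f1} holds with $P=\pi_n$, $\chi=\prod\chi_j$ and $\varphi=\varphi_n$. We set $n_{B_j}=\|\psi_j\|_1$, $S_{n+1}=\Omega$ and $c=c_{n+1}=P_\Omega$.

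\emph{Step 2: The forces.} Since $|S_j|\le C\theta r_j^3$, H\"older's inequality and \eqref{sh2} give
\begin{equation}\label{rec}
n_{B_j}\le C_\theta\, r_j^{2-3/q}\|H\|_{L^q(S_j\cap D)}+C\theta^{-1-2/q'}\sum_{i<j,\ B_i^*\cap B_j^*\ne\emptyset}n_{B_i}.
\end{equation}
The first term is at most $C_\theta Ar_j^e$. Since $e>d$, Lemma \ref{cover}(c) shows that the balls in the sum satisfy $\sum r_i^e\le(8\theta)^{e/d}r_j^e$. Now
\[
\frac ed-1-\frac2{q'}=\frac\eta d-\frac\eta2>0 .
\]
So we can fix $\theta$ such that $C\theta^{-1-2/q'}(8\theta)^{e/d}\le\frac12$, and then fix $\delta_0$. By induction, $n_{B_j}\le2C_\theta Ar_j^e$. If $r_j=a$, the sum in \eqref{rec} is empty by Lemma \ref{cover}(c). This proves \eqref{f3}. From now on constants may depend on $\theta$.

\emph{Step 3: Oscillation in the shells.} Let
\[
\Lambda=\max_{1\le j\le n+1}\|(\pi_{j-1}-c_j)1_{S_j}\|_X<\infty .
\]
Fix $B(x,s)$ with $s\ge a$, and let $L\ge1$. By \eqref{f3} and Lemma \ref{cover}(b), the $\psi_i$ with $r_i\le Ls$ contribute at most $CA(Ls)^e$ to $\int_{B(x,s)}\sum|\psi_i|$.

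A term with $r_i>Ls$ contributes at most $Cr_i^{-1}s^{3-b}(\Lambda+A)$. By Lemma \ref{cover}(b), each dyadic range of such radii contains a bounded number of balls whose shells meet $B(x,s)$. Since $2-b=e$, we obtain $\|\varphi_j\|_Y\le C(L^eA+\Lambda/L)$ for all $j$.

Then \eqref{sh1} gives $\Lambda\le C(L^eA+\Lambda/L)$. Taking $L$ large, we get $\Lambda\le CA$. This contains the bound for $P$ in \eqref{f2}.

\emph{Step 4: The means.} Given $i\le n$, let $j>i$ be the first index such that $B_i$ meets $\operatorname{supp}(1-\chi_j)$, with $j=n+1$ if there is none. Then $\pi_{j-1}=c_i$ on $B_i\cap\Omega$, and $B_i\cap\Omega\subset S_j$ by Lemma \ref{cover}(c). Hence $|c_i-c_j|\le C\Lambda r_i^{-b}$. If $j\le n$, then $r_j\ge2r_i$. Iterating, we find
\begin{equation}\label{means}
|c_i-c|\le CAr_i^{-b}.
\end{equation}

\emph{Step 5: The original pressure.} Fix $B(x,s)$ with $s\geq a$. Let $i$ be the first index such that $\theta r_i>6s$ and $B(x,s)$ meets $\operatorname{supp}(1-\chi_i)$, with $i=n+1$ if there is none. Then $B(x,s)\cap D\subset S_i$, and on this set
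\[
\pi-c=(\pi_{i-1}-c_i)+(c_i-c)+\sum_{j<i}(1-\chi_j)(\pi_{j-1}-c_j).
\]
By Step 3 and \eqref{means}, the first two terms have $L^q$ norm at most $CAs^\beta$. A nonzero term of the sum has $\theta r_j\le6s$, is supported in $S_j$, and has norm at most $CAr_j^\beta$. Since $\beta>d$, Lemma \ref{cover}(b) bounds the sum of these norms by $CAs^\beta$. This completes the proof of \eqref{f2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $\e$ be small. We drop the index $\e$ until Section \ref{seclimit} and write $p=\vr^\gamma$. In $\Omega$ define
\[
G=\nabla\Delta^{-1}(\vr\ff+\vg1_{\Omega_\e}),\qquad H=\SSS(\nabla\uu)-\vr\uu\otimes\uu+G .
\]
Then $\nabla p=\dive H$ in $\Omega_\e$, and
\begin{equation}\label{G}
\|G\|_3\le C(1+\|\vr\|_{3/2}).
\end{equation}
We have $H\in L^{3\gamma/(\gamma+3)}$, and $\Omega_\e$ is a Lipschitz domain. Hence $p\in L^q(\Omega)$ for each fixed $\e$, which justifies the absorption arguments below.

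\subsection{Estimates of pressure}

To cover both theorems, we fix a Lipschitz field $\UU$ vanishing on $\partial\Omega$ with $\|\nabla\UU\|_\infty\le1$. For Theorem \ref{thm1} we take $\UU=0$. Put
\[
\vv=\uu-\UU,\qquad N=\|\nabla\vv\|_2 .
\]
We consider levels $M\ge\max\{1,C_0N\}$, where $C_0$ is a large constant, and write
\[
\lambda_M=(N/M)^2+\kappa\le1 .
\]

A ball $B(x,s)$ with $x\in\Omega$ and $s\ge a$ is called \emph{fast} if
\[
\int_{B(x,s)}|\nabla\vv|^2>M^2s^d .
\]
By Vitali's lemma there is a disjoint family of fast balls whose fivefold dilates cover all fast balls. This family is finite, and the sum of the $d$-th powers of its radii is at most $(N/M)^2$.

Let $\calA_M$ consist of these closed dilates and of the \emph{hole balls} $\overline{B(\e z,a)}$, $z\in K_\e$. Since $\alpha d>3$, condition \eqref{content} holds for large $C_0$ and small $\e$. Let $\calB_M$ be a minimal covering, and put
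\[
D_M=\Omega\setminus\bigcup_{B\in\calB_M}B\subset\Omega_\e,\qquad Z_M=\Omega\cap\bigcup_{B\in\calB_M}2B .
\]
Assign each member of $\calA_M$ to one ball of $\calB_M$ containing it. We call $B\in\calB_M$ \emph{large} if some dilated fast ball is assigned to it.

\begin{lemma}\label{count}
Every $B\in\calB_M$ that is not large is a hole ball. Moreover,
\begin{equation}\label{sums}
\sum_{B\ \mathrm{large}}r_B^\sigma\le C(N/M)^{2\sigma/d}\quad(\sigma\ge d),\qquad \sum_{B\in\calB_M}r_B^\sigma\le C\lambda_M^\sigma\quad(\sigma\ge1).
\end{equation}
\end{lemma}

\begin{proof}
A ball $B$ contains at most $1+C(r_B/\e)^3$ holes. Comparing $B$ with the balls assigned to it gives
\[
r_B^d\le4\sum r_i^d+4a^d+C\e^{\alpha d-3}r_B^3,
\]
where $r_i\ge a$ are the radii of the dilated fast balls assigned to $B$. The last term is absorbed for small $\e$. This proves the first bound in \eqref{sums}.

If $B$ is not large, then $r_B\le Ca$. So $B$ contains just one hole and is centered in $\Omega$, and by minimality it is the hole ball. The second bound follows from $\e^{-3}a^\sigma=\kappa a^{\sigma-1}\le\kappa^\sigma$.
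\end{proof}

If $y\in D_M$, no ball centered at $y$ is fast. Apply the Sobolev--Poincar\'e inequality on the balls $B(y,2^is)$ and sum the differences of consecutive means, which are at most $CM(2^is)^{-\eta}$. Recall that $\UU$ is Lipschitz and $M\ge1$. We find that every ball $B$ of radius $s\in[a,\operatorname{diam}\Omega]$ that meets $D_M$ satisfies
\begin{equation}\label{slow}
\Big(s^{-3}\int_B|\nabla\uu|^2\Big)^{1/2}\le CMs^{-b},\qquad \Big(s^{-3}\int_B|\uu|^6\Big)^{1/6}\le CMs^{-\eta}.
\end{equation}
The exponent $t_\ell$ is defined so that $\eta(k-t_\ell)+3t_\ell/\ell=b$. Hence, for such a ball and $0<t_\ell<k$,
\begin{equation}\label{interp}
\Big(s^{-3}\int_B|\uu|^{kq}\Big)^{\frac1{kq}}\le Ls^{-3/\ell}\quad\Longrightarrow\quad s^{-\beta}\big\||\uu|^k\big\|_{L^q(B)}\le CM^{k-t_\ell}L^{t_\ell}.
\end{equation}
By Sobolev's inequality, the hypothesis always holds with $\ell=6$ and $L=C(1+N)$. Since $k-t>1$, we obtain
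\begin{equation}\label{AM}
A_M:=M+\big\||\uu|^k1_{D_M}\big\|_X+\|G\|_3\le C\overline A_M,\qquad \overline A_M:=M^{k-t}(1+N)^t+\|G\|_3 .
\end{equation}

We apply Proposition \ref{fill} to $\calB_M$, $\pi=p$ and $H$, and denote the resulting functions by $P_M,\chi_M,\varphi_M$.

\begin{proposition}\label{press}
There holds
\begin{gather}
\|p1_{D_M}\|_X+\|H1_{D_M}\|_X+\|P_M\|_X\le CA_M,\label{p1}\\
\|p\|_{L^q(Z_M)}+\|H\|_{L^q(Z_M)}+\|P_M\|_{L^q(Z_M)}\le C\overline A_M\lambda_M^\beta .\label{p2}
\end{gather}
\end{proposition}

\begin{proof}
We may assume $|D_M|\ge\frac34|\Omega|$. Then $\vr\le2m/|\Omega|$ on a subset of $D_M$ of measure at least $\frac14|\Omega|$. So the constant in \eqref{f2} satisfies $|c|\le C(1+\|H1_{D_M}\|_X)$. By \eqref{f2}, \eqref{slow} and \eqref{young},
\[
\|p1_{D_M}\|_X+\|P_M\|_X\le C(1+\|H1_{D_M}\|_X)\le C\tau\|p1_{D_M}\|_X+C_\tau A_M .
\]
Choosing $\tau$ small gives \eqref{p1}. The bound for $P_M$ in \eqref{p2} then follows from \eqref{sums}.

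Let $\Omega'$ be $\Omega$ without the hole balls, and let $M_j=2^jM$. For large $j$ there are no fast balls at level $M_j$, and $D_{M_j}=\Omega'$. Thus a point of $\Omega'\setminus D_M$ belongs, for some $j\ge0$, both to a large ball of $\calB_{M_j}$ and to $D_{M_{j+1}}$. By \eqref{p1} and \eqref{sums},
\[
\int_{Z_M\cap\Omega'}p^q\le C\overline A_M^{\,q}\lambda_M^{\beta q}+C\sum_{j\ge0}\overline A_{M_{j+1}}^{\,q}(N/M_j)^{2\beta q}\le C\overline A_M^{\,q}\lambda_M^{\beta q}.
\]
In the last step we used $\overline A_{M_j}\le2^{j(k-t)}\overline A_M$ and $k-t<2\beta$.

It remains to treat the hole balls. The balls $B(\e z,2a)$ are disjoint and lie in $Z_M$. Inequality \eqref{necas} in $B(\e z,2a)\setminus T_{\e,z}$ is scale invariant and gives
\[
\|p\|_{L^q(B(\e z,2a))}\le C\|p\|_{L^q(B(\e z,2a)\cap\Omega')}+C\|H\|_{L^q(B(\e z,2a))}.
\]
Summing over $z$, we get
\begin{equation}\label{pZ}
\|p\|_{L^q(Z_M)}\le C\overline A_M\lambda_M^\beta+C\|H\|_{L^q(Z_M)}.
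\end{equation}
On the other hand, $|Z_M|\le C\lambda_M^3$. By \eqref{young} and the H\"older and Sobolev inequalities,
\[
\|H\|_{L^q(Z_M)}\le\tau\|p\|_{L^q(Z_M)}+C_\tau\Big(N\lambda_M^{\frac3q-\frac32}+N^k\lambda_M^{\frac3q-\frac k2}+(1+\|G\|_3)\lambda_M^{\frac3q-1}\Big).
\]
Since $N\le M\lambda_M^{1/2}$ and $t<2$, the bracket is at most $C\overline A_M\lambda_M^{3/q-1}\le C\overline A_M\lambda_M^\beta$. Together with \eqref{pZ}, a small $\tau$ gives \eqref{p2}.
\end{proof}

\subsection{Estimates of velocity}

Take $\UU=0$ and $M=C_0(1+N)$. Since $\Omega=D_M\cup Z_M$, Proposition \ref{press} gives $\|p\|_q\le C(1+N)^k+C\|G\|_3$. By \eqref{G}, $\|G\|_3\le C(1+\|p\|_q^{1/\gamma})$. Hence
\begin{equation}\label{pN}
\|p\|_q\le C(1+N)^k .
\end{equation}
To prove \eqref{unif} it remains to bound $N$, and we may assume $N\ge1$. Interpolating \eqref{pN} with the mass, and using $2\gamma/(\gamma-1)^2\le12$, we find
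\begin{equation}\label{rhos}
\|\vr\|_{s'}\le CN^{12/s}\qquad(6\le s<\infty).
\end{equation}

Inserting \eqref{rhos} directly into \eqref{energy} is not enough. We first subtract from $\ff$ a gradient that nearly cancels it where the flow is fast. Let $L=N^{7/4}$. For $i=1,2,3$ put
\[
I_i=\Big\{y\in\RR:\ \int_{\{x_i=y\}}|\nabla\uu|^2>L^2\Big\},\qquad \Theta_i(y)=|I_i\cap(-\infty,y)|\le(N/L)^2 .
\]
The two dimensional Sobolev inequality on the planes $\{x_i=y\}$ gives $\|\uu1_{\{x_i\notin I_i\}}\|_s\le C_sL$ for every $s<\infty$. The function $\zeta=\sum_if_i(x)\Theta_i(x_i)$ is Lipschitz, so $\int\vr\uu\cdot\nabla\zeta=0$. Moreover,
\[
\ff-\nabla\zeta=\sum_if_i1_{\{x_i\notin I_i\}}\mathbf e_i-\sum_i\Theta_i(x_i)\nabla f_i .
\]
Using \eqref{energy}, and \eqref{rhos} with $s=120$ and $s=6$, we obtain
\[
\mu N^2\le CL\|\vr\|_{(120)'}+C(N/L)^2\|\vr\|_{6/5}\|\uu\|_6+CN\le C\big(N^{37/20}+N^{3/2}\big).
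\]
Therefore $N\le C$, and \eqref{unif} follows from \eqref{pN}. In particular $\|G\|_3\le C$.

\subsection{Momentum equations in the homogeneous domain}

The force exerted by the holes is the distribution $\FF_\e=\nabla p-\dive H$ in $\Omega$. Thus
\begin{equation}\label{mom}
\dive(\vr\uu\otimes\uu)+\nabla p=\dive\SSS(\nabla\uu)+\vr\ff+\vg1_{\Omega_\e}+\FF_\e\quad\text{in }\mathcal D'(\Omega).
\end{equation}
By \eqref{f1}, for each level $M$,
\begin{equation}\label{dec}
\FF_\e=\varphi_M+\dive R_M,\qquad R_M=(p-P_M)\II-(1-\chi_M)H,
\end{equation}
and $R_M$ vanishes outside $Z_M$. From \eqref{f3}, \eqref{sums} and Proposition \ref{press} we get
\begin{equation}\label{decest}
\|\varphi_M\|_1\le CA_M\big((N/M)^2+\e^{\alpha e-3}\big),\qquad \|R_M\|_q\le C\overline A_M\lambda_M^\beta .
\end{equation}

For fixed $M$, the functions $\varphi_M$ are thus bounded in $L^1(\Omega)$ as $\e\to0$. This space embeds compactly in $W^{-1,q}(\Omega)$, because $q'>3$. Also
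\begin{equation}\label{Rsmall}
\limsup_{\e\to0}\|R_M\|_q\le CM^{k-t-2\beta}\to0\qquad\text{as }M\to\infty .
\end{equation}
Consequently, along any sequence $\e\to0$, the forces $\FF_\e$ are precompact in $W^{-1,q}(\Omega)$.

\subsection{Passing to the limit}\label{seclimit}

Extract a subsequence such that $\vr_\e\to\vr$ weakly in $L^{\gamma q}$, $\vr_\e^\gamma\to\overline p$ weakly in $L^q$, $\uu_\e\to\uu$ weakly in $W^{1,2}_0$, and $\FF_\e\to\FF$ strongly in $W^{-1,q}$. The mass constraint, the equation $\dive(\vr\uu)=0$ and the energy inequality pass to the limit. Since $\gamma>3/2$, so does the convective term.

Strong convergence of the density now follows from the Lions--Feireisl argument, which we recall. Let $T_j(y)=jT(y/j)$, where $T$ is smooth and concave, with $T(y)=y$ for $y\le1$ and $T(y)=2$ for $y\ge3$. Let $\overline{T_j}$ be the weak limit of $T_j(\vr_\e)$. Test \eqref{mom} with $\zeta\ww_\e$, where
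\[
\zeta\in C_c^\infty(\Omega),\qquad \ww_\e=\nabla\Delta^{-1}\big(T_j(\vr_\e)-\overline{T_j}\big).
\]
These test functions tend to zero weakly in $W_0^{1,s}(\Omega)$ for all $s<\infty$, and uniformly. Hence $\langle\FF_\e,\zeta\ww_\e\rangle\to0$.

By the div--curl lemma, $\vr_\e\uu_\e\cdot\nabla\ww_\e\to0$ weakly in $L^s(\Omega)$ for some $s>6/5$, while $\uu_\e$ converges strongly in $L^{s'}$. So the convective term tends to zero as well. Since $\ww_\e$ is a gradient, we are left with
\begin{equation}\label{flux}
\int_\Omega\zeta\,\big(\vr_\e^\gamma-\nu\dive\uu_\e\big)\big(T_j(\vr_\e)-\overline{T_j}\big)\to0,\qquad \nu=\tfrac43\mu+\mu' .
\end{equation}
The integrands are bounded in $L^q$, so we may take $\zeta=1$.

We have $|T_j(y)-T_j(y')|^{\gamma+1}\le(y^\gamma-y'^\gamma)(T_j(y)-T_j(y'))$. Also $\overline p\ge\vr^\gamma$ and $\overline{T_j}\le T_j(\vr)$. Therefore \eqref{flux} implies
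\begin{equation}\label{osc}
O_j:=\limsup_{\e\to0}\int_\Omega|T_j(\vr_\e)-T_j(\vr)|^{\gamma+1}\le\nu\limsup_{\e\to0}\int_\Omega\dive\uu_\e\,\big(T_j(\vr_\e)-\overline{T_j}\big).
\end{equation}
The right-hand side is at most $CO_j^{1/(\gamma+1)}$, so $\sup_jO_j<\infty$. By Feireisl's lemma (\cite[Lemma 3.8]{FN}; see \cite{NN} for steady flows), such a bound with an exponent greater than $2$ implies that the weak limit of renormalized solutions of the continuity equation, with velocities bounded in $W^{1,2}$, is again a renormalized solution.

Using $h(y)=-y\int_y^\infty T_j(s)s^{-2}\,ds$, regularized near $0$, we get $\int T_j(\vr_\e)\dive\uu_\e=\int T_j(\vr)\dive\uu=0$. Then \eqref{osc} becomes
\[
O_j\le\nu\int_\Omega\big(T_j(\vr)-\overline{T_j}\big)\dive\uu .
\]
This tends to zero as $j\to\infty$, since $T_j(\vr)-\overline{T_j}$ tends to zero in $L^1$ and is bounded in $L^{\gamma+1}$. Hence $\vr_\e\to\vr$ in $L^1$, and in $L^\gamma$ by \eqref{unif}. The limit satisfies the momentum equation in $\Omega$ with the additional force $\FF$.

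\subsection{End of the proof}

Assume \eqref{crit}. We must show that $\FF=0$. Since $6/(\gamma-1)=3(k-2)$, we may suppose $\ell\geq6$ and $3(k-2)<\ell<3k$. Decrease $\eta$, if necessary, so that $0<k-t_\ell<2$. The estimates \eqref{decest} and \eqref{Rsmall} remain available for this $\eta$.

Fix a large $M$ and consider a ball $B$ of radius $s\in[a,\operatorname{diam}\Omega]$ that meets $D_M$. If $s\le s_M:=M^{-k/(b-k\eta)}$, then \eqref{slow} gives
\[
s^{-\beta}\big\||\uu_\e|^k\big\|_{L^q(B)}\le CM^ks^{b-k\eta}\le C .
\]
For $s\ge s_M$ we use that $\uu_\e\to\uu$ strongly in $L^{kq}$. For small $\e$, the hypothesis of \eqref{interp} holds on all these balls with $L=C(1+\|\uu\|_\ell)$. Thus $\limsup_{\e\to0}A_M\le C(M+M^{k-t_\ell})$, and \eqref{decest} gives
\[
\limsup_{\e\to0}\|\varphi_M\|_1\le C\big(M^{-1}+M^{k-t_\ell-2}\big)\to0\qquad\text{as }M\to\infty .
\]
Together with \eqref{dec} and \eqref{Rsmall}, this shows that $\FF_\e\to0$ in $\mathcal D'(\Omega)$. The proof of Theorem \ref{thm1} is complete.

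\section{Proof of Theorem \ref{thm2}}\label{sec4}

We again drop the index $\e$, and now take for $\UU$ the regular velocity. Thus $\vv=\uu-\UU$ and $N=\|\nabla\vv\|_2$. Put
\[
p(\vr|\vr_*)=\vr^\gamma-\vr_*^\gamma-\gamma\vr_*^{\gamma-1}(\vr-\vr_*),\qquad \calE=\int_\Omega p(\vr|\vr_*).
\]
By \eqref{small}, $\vr_*$ is uniformly close to $m/|\Omega|$. So $p(\vr|\vr_*)$ is comparable to $|\vr-\vr_*|^2$ where $|\vr-\vr_*|\le1$, and to $|\vr-\vr_*|^\gamma$ elsewhere. From \eqref{unif} and \eqref{energy} we get
\begin{equation}\label{basic}
\calE\le C,\qquad \|\vr-\vr_*\|_{3/2}\le C\calE^{1/2},\qquad \int_\Omega\vr|\vv|^2\le CN^2,\qquad N\le C\delta .
\end{equation}

\subsection{Estimate of the force}

For small $\delta$ the level $M=1$ is allowed, with $\overline A_1\le C$ and $\lambda_1=N^2+\kappa$. By \eqref{decest}, $\|R_1\|_q\le C(N^2+\kappa)^{3/2}$. By \eqref{f3} and \eqref{sums}, the large balls contribute at most $CN^{2e/d}$ to $\|\varphi_1\|_1$.

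For a hole ball $B\in\calB_1$ we use the second bound in \eqref{f3}. By H\"older's inequality, \eqref{p1}, \eqref{slow} and \eqref{expo},
\[
\big\|\vr|\uu|^2\big\|_{L^q(B^*\cap D_1)}\le\|p\|_{L^q(B^*\cap D_1)}^{1/\gamma}\big\||\uu|^k\big\|_{L^q(B^*\cap D_1)}^{2/k}\le Ca^{\frac3q-\frac b\gamma-2\eta}\le Ca^{\frac3q-1}.
\]
The same bound holds for $G$ and $\nabla\UU$. Hence $n_B\le C(a+a^{1/2}\|\nabla\vv\|_{L^2(B^*)})$. Summing over the at most $C\e^{-3}$ holes and using \eqref{dec}, we obtain
\begin{equation}\label{force}
\|\FF_\e\|_{W^{-1,q}(\Omega)}\le C\,\Xi,\qquad \Xi:=\kappa+\kappa^{1/2}N+N^{2+\eta}.
\end{equation}

\subsection{Estimates of velocity and density}

Let $h_*=\frac\gamma{\gamma-1}\vr_*^{\gamma-1}$, so that $\nabla\vr_*^\gamma=\vr_*\nabla h_*$. The two continuity equations give
\begin{gather*}
\int_\Omega\vr\uu\cdot\nabla|\UU|^2=\int_\Omega\vr\uu\cdot\nabla h_*=\int_\Omega\vr_*\UU\cdot\nabla h_*=\int_\Omega\vr_*^\gamma\dive\UU=0,\\
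\UU\cdot\nabla h_*=-\gamma\vr_*^{\gamma-1}\dive\UU .
\end{gather*}
From \eqref{energy} we subtract \eqref{mom} tested with $\UU$, and the momentum equation for $(\vr_*,\UU)$ tested with $\vv$. With the identities above, this yields
\begin{align*}
\int_\Omega\SSS(\nabla\vv):\nabla\vv\le{}&\int_\Omega(\vr-\vr_*)(\ff-\UU\cdot\nabla\UU-\nabla h_*)\cdot\vv-\int_\Omega\vr(\vv\cdot\nabla\UU)\cdot\vv\\
&-\int_\Omega p(\vr|\vr_*)\dive\UU-\langle\FF_\e,\UU\rangle+\int_{\Omega\setminus\Omega_\e}\vg\cdot\UU .
\end{align*}
We use \eqref{small}, \eqref{basic}, \eqref{force} and $|\Omega\setminus\Omega_\e|\le C\kappa$ to conclude that
\begin{equation}\label{Nest}
N^2\le C\delta(\calE+N^2)+C\,\Xi .
\end{equation}

To estimate $\calE$, let $\xi=\min\{\vr-\vr_*,L\}$ with $L\ge1$. Then $(\vr^\gamma-\vr_*^\gamma)\xi\ge c\,p(\vr|\vr_*)$, with $c>0$ independent of $L$. The two masses agree, so $|\xi_\Omega|\le CL^{1-\gamma}\calE$. Since $\|\vr^\gamma-\vr_*^\gamma\|_1\le C$, we can fix $L$ such that
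\begin{equation}\label{coerc}
\int_\Omega(\vr^\gamma-\vr_*^\gamma)(\xi-\xi_\Omega)\ge\frac c2\,\calE .
\end{equation}
Let $\Psi$ be Bogovskii's solution of $\dive\Psi=\xi-\xi_\Omega$ in $\Omega$, with zero trace. As $\xi$ is bounded and $\xi^2\le Cp(\vr|\vr_*)$, we have $\|\nabla\Psi\|_s\le C_s\calE^{1/s}$ for $2\le s<\infty$. Splitting $\Omega$ according to whether $|\vr-\vr_*|\le1$, we deduce
\[
\int_\Omega(1+\vr)|\nabla\Psi|^2\le C\calE+C\calE^{1/\gamma}\|\nabla\Psi\|_{2\gamma'}^2\le C\calE,\qquad \int_\Omega\frac{|\vr-\vr_*|^2}{1+\vr}\le C\calE .
\]

Testing the difference of the two momentum equations with $\Psi$ gives
\begin{align*}
\int_\Omega(\vr^\gamma-\vr_*^\gamma)\dive\Psi={}&\int_\Omega\Big(\SSS(\nabla\vv)-\vr\vv\otimes\vv-\vr(\UU\otimes\vv+\vv\otimes\UU)-(\vr-\vr_*)\UU\otimes\UU\Big):\nabla\Psi\\
&-\int_\Omega(\vr-\vr_*)\ff\cdot\Psi+\int_{\Omega\setminus\Omega_\e}\vg\cdot\Psi-\langle\FF_\e,\Psi\rangle .
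\end{align*}
The term with $\vr\vv\otimes\vv$ is at most $C\|\vr\|_\gamma N^2\|\nabla\Psi\|_s\le CN^2$, where $\frac1s=\frac23-\frac1\gamma>0$. By the preceding bounds, \eqref{basic} and \eqref{force}, the other terms are at most $C(N\calE^{1/2}+\delta\calE+\Xi)$. For small $\delta$, \eqref{coerc} then gives
\begin{equation}\label{Eest}
\calE\le C(N^2+\Xi).
\end{equation}

\subsection{End of the proof}

By \eqref{Nest}, \eqref{Eest} and $N\le C\delta$,
\[
N^2+\calE\le C(\delta+\delta^\eta)N^2+C\kappa+C\kappa^{1/2}N .
\]
For small $\delta$ this implies $N^2+\calE\le C\kappa$, which is \eqref{rate}.

For the lower bound, note that $\vv=-\UU$ on the holes. By the Sobolev--Poincar\'e inequality in the cell $\e Q_z$,
\[
a|\UU(\e z)|^2\le C\|\vv\|_{L^6(T_{\e,z})}^2+Ca^3\le C\|\nabla\vv\|^2_{L^2(\e Q_z)}+C\kappa\|\vv\|_{L^2(\e Q_z)}^2+Ca^3 .
\]
Summing over $z\in K_\e$ gives $\kappa\big(\|\UU\|_2^2-o(1)\big)\le C(1+\kappa)N^2$. This argument applies to $\alpha=3$ as well. The proof of Theorem \ref{thm2} is complete.

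\end{document}
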